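\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Noncommutative ARs for actions and AF algebras]{Which compacta are noncommutative ARs for group actions and for AF algebras?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For group actions the answer is still \emph{dendrites}. Given any action of a compact group on a compactum $X$, we show that $C(X)$ is equivariantly projective (semiprojective) exactly when $X$ is an AR (ANR) of dimension at most one. For the trivial group these are the theorems of Chigogidze--Dranishnikov and S{\o}rensen--Thiel.

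For AF algebras the answer is $K$-theoretic: $C(X)$ is projective among unital AF algebras exactly when $\widetilde K^0(A)$ is torsion and $K^1(A)$ is torsion-free for every closed $A\subset X$. The same condition characterizes matricial semiprojectivity, with no assumption on $\dim X$. It holds for a three-dimensional compactum, contrary to a published characterization.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal M$ be a category of unital $C^*$-algebras that is closed under quotients. An object $P$ is \emph{projective in $\mathcal M$} if every morphism $P\to B/J$, with $B\in\mathcal M$, lifts to $B$. It is \emph{semiprojective in $\mathcal M$} if, whenever $J=\overline{\bigcup J_n}$ for ideals $J_1\subset J_2\subset\cdots$, every morphism $P\to B/J$ lifts to some $B/J_n$. A compactum, by which we mean a nonempty compact metrizable space $X$, is a \emph{noncommutative AR} if $C(X)$ is projective in the category $\mathcal C^1$ of all unital $C^*$-algebras. Chigogidze and Dranishnikov \cite{CD} identified these spaces as the absolute retracts of dimension at most one, that is, the dendrites.

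We consider two more choices of $\mathcal M$. For a compact group $G$, let $\mathcal C^1_G$ consist of the unital $C^*$-algebras with a continuous $G$-action and the equivariant unital homomorphisms. Here all ideals are invariant. Let $\mathcal{AF}^1\subset\mathcal C^1$ be the full subcategory of AF algebras. It is tied to almost commuting matrices. One calls $P$ \emph{matricially semiprojective} if every homomorphism $P\to\prod M_{k_n}/\bigoplus M_{k_n}$ lifts to $\prod M_{k_n}$.

\begin{ex}\label{known}
The closest earlier results are these.
\begin{itemize}
\item[(a)] $C(X)$ is semiprojective in $\mathcal C^1$ if and only if $X$ is an ANR with $\dim X\le1$ \cite{ST}. See \cite{En1} for the approximate version and \cite{En2} for subhomogeneous algebras.
\item[(b)] $C(X)$ is semiprojective in $\mathcal C^1_G$ if $X$ is finite, or is a circle on which $G$ acts by rotations \cite{Ph}.
\item[(c)] If $X$ is the cone over $G=\Z/2^n$, then $C(X)$ is projective in $\mathcal C^1_G$ \cite{PST}. For other finite groups, already for $\Z/3$, this is left open there.
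\item[(d)] $C([0,1]^2)$ is matricially semiprojective \cite{Lin1}, while $C(\mathbb T^2)$ is not \cite{Vo}.
\end{itemize}
\end{ex}

Our main result, Theorem~\ref{main}, extends the theorem of \cite{CD}, and also (a), to every action of every compact group. In particular it settles the problem in (c).

Our second result, Theorem~\ref{af}, determines the commutative projectives in $\mathcal{AF}^1$. Write $K^0(A)=C(A,\Z)\oplus\widetilde K^0(A)$, where $\widetilde K^0(A)$ is the kernel of the rank. We show that projectivity of $C(X)$ in $\mathcal{AF}^1$ and matricial semiprojectivity are both equivalent to the following condition.
\begin{itemize}
\item[(K)] For every closed $A\subset X$, the group $\widetilde K^0(A)$ is torsion and the group $K^1(A)$ is torsion-free.
\end{itemize}

The matricial problem goes back to Voiculescu \cite{Vo}. After work in dimension two \cite{ELP,GL}, Enders and Shulman \cite{ES} stated that, for finite-dimensional $X$, the algebra $C(X)$ is matricially semiprojective if and only if $\dim X\le2$ and $H^2(X;\Q)=0$. Condition (K) agrees with theirs when $\dim X\le 2$. However, the bound $\dim X\le2$ is not necessary. The sharp bound for finite-dimensional spaces is $3$ (Corollary~\ref{three}). We locate the discrepancy after Example~\ref{pont}.

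\section{Equivariant projectivity and liftable relations}

Homomorphisms are $*$-homomorphisms, and $\pi\colon B\to B/J$ is the quotient map. We freely use three standard facts. The hereditary subalgebra $\overline{bBb}$ maps onto the one generated by $\pi(b)$. Fixed point algebras of compact groups map onto fixed point algebras. If $J=\overline{\bigcup J_n}$, then $C\cap J=\overline{\bigcup(C\cap J_n)}$ for each $C^*$-subalgebra $C$.

If $G$ acts on $P$ with open kernel $N$, passing to $B^N$ therefore reduces lifting problems for $P$ to the finite group $G/N$. \emph{In this section $G$ is finite.} We may then take $B$ separable. After that we may replace $B$ by $M(J)$, because $B$ is the pullback of $M(J)$ and $B/J$ over $M(J)/J$, and likewise modulo $J_n$.

The idea of extending a homomorphism inside a corona algebra before lifting it comes from Loring and Pedersen \cite{LP,Lo}. The sum used below is of the kind used by Manuilov and Thomsen \cite{MT}.

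\begin{lem}\label{room}
Let $A\subset A'$ be separable commutative $G$-algebras. Suppose that $\theta_t\colon A'\to A$ is a pointwise continuous path of equivariant homomorphisms with $\theta_t(a)\to a$ for $a\in A$ as $t\to\infty$. If $J$ is a separable $G$-algebra, then every equivariant homomorphism $\varphi\colon A\to M(J)/J$ extends equivariantly to $A'$.
\end{lem}

\begin{proof}
The Choi--Effros theorem and averaging give an equivariant completely positive contractive lift $\sigma$ of $\varphi$. Let $t_k\to\infty$ so slowly that the maps $\sigma_k=\sigma\theta_{t_k}$ satisfy $\sigma_{k+1}-\sigma_k\to0$ pointwise. Take an invariant quasicentral approximate unit $0=u_0\le u_1\le\cdots$ of $J$ with $u_{k+1}u_k=u_k$, and put $d_k=(u_k-u_{k-1})^{1/2}$. Passing to a subsequence of $(u_k)$, we arrange that
\[
\|[d_k,\sigma_k(a)]\|\to0,\qquad \|d_k(\sigma_k(ab)-\sigma_k(a)\sigma_k(b))\|\to0
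\]
for $a,b\in A'$, and that $\sum\|[d_k,\sigma(a)]\|<\infty$ for $a$ in a dense subset of $A$.

The strict sum $\Phi(a)=\sum d_k\sigma_k(a)d_k$ defines an equivariant positive contraction $A'\to M(J)$. We have $d_kd_l=0$ for $|k-l|>1$. Hence a sum $\sum_{|k-l|\le1}d_kz_{kl}d_l$ whose terms tend to zero lies in $J$. Thus, modulo $J$,
\[
\Phi(a)\Phi(b)\equiv\sum_{|k-l|\le1}d_k\sigma_k(a)\sigma_k(b)d_kd_l^2
=\sum_kd_k\sigma_k(a)\sigma_k(b)d_k\equiv\Phi(ab).
\]
For $a\in A$ we also have $\Phi(a)\equiv\sum d_k\sigma(a)d_k\equiv\sigma(a)$. So $\pi\Phi$ is the extension.
\end{proof}

A family $(a_s)$ indexed by a $G$-set is \emph{equivariant} if $g\cdot a_s=a_{gs}$.

\begin{pro}\label{orth}
Let $S$ be a finite $G$-set. Every equivariant family $(a_s)_{s\in S}$ of orthogonal positive contractions in $B/J$ lifts to such a family in $B$.
\end{pro}

\begin{proof}
Assume that $B=M(J)$ with $J$ separable, and let $n=|S|$. Apply Lemma~\ref{room} to $C_0((0,1]\times S)\subset C_0((-1,1]\times S)$. For $t\ge2$, the map $\theta_t$ is induced by the homeomorphism that takes $(0,1/t]$ linearly onto $(-1,0]$ and $[1/t,1]$ linearly onto $[0,1]$. We obtain an equivariant family of orthogonal positive contractions $\bar e_s\in B/J$ with $\bar e_sa_s=a_s$.

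By averaging, lift $(a_s)$ and $(\bar e_s)$ to equivariant families of positive contractions $(h_s)$ and $(v_s)$. For $u$ far out in an invariant approximate unit of $J$, the lifts $e_s=v_s^{1/2}(1-u)v_s^{1/2}$ satisfy $\|e_se_t\|\le1/(8n)$ for $s\ne t$. Put
\[
c_s=(2e_s-1)_+h_s,\qquad w_s=\min(2e_s,1).
\]
Then $\pi(c_s)=a_s$, $w_sc_s=c_s$, and $\|w_sw_t\|\le1/(2n)$ for $s\ne t$.

Let $x$ be the row $(c_s)$, let $\Delta=\operatorname{diag}(c_s)$, and let $k=\Delta^*\Delta$. We have $x^*x=\Delta^*(1+Z)\Delta$, where $Z$ has zero diagonal and off-diagonal entries $w_sw_t$. Since $\|Z\|\le1/2$, we get $k\le2x^*x$, and so $k^{1/2}\in\overline{x^*xM_n(B)}$. Therefore the limit
\[
y=\lim_{\e\to0}x(x^*x+\e)^{-1/2}k^{1/2}
\]
exists in norm, and $y^*y=k$. Also $\pi(y)=\pi(x)$, because $\pi(k)=\pi(x^*x)$. The entries of $y$ form an equivariant family with $y_s^*y_t=0$ for $s\ne t$. The elements $\min((y_sy_s^*)^{1/2},1)$ are the required lifts.
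\end{proof}

If the $a_s$ are projections with sum $1$, functional calculus turns their lifts into such projections in some $B/J_n$. This recovers Phillips' result that $C(S)$ is semiprojective in $\mathcal C^1_G$. For trivial $G$ the next statement is due to Loring \cite{Lo}.

\begin{pro}\label{graph}
If $G$ acts simplicially on a finite graph $\Gamma$, then $C(\Gamma)$ is semiprojective in $\mathcal C^1_G$.
\end{pro}

\begin{proof}
Subdivide so that no edge is reversed, give each edge length one, and let $V$ be the vertex set. Let $q\colon\Gamma\to\Gamma$ collapse the outer thirds of each edge to its ends and stretch the middle third linearly. Put $A=q^*C(\Gamma)\cong C(\Gamma)$. The edgewise combinations $q_t=(1-1/t)q+(1/t)\,\mathrm{id}$ are equivariant homeomorphisms. Lemma~\ref{room} applies to $A\subset C(\Gamma)$ with $\theta_t(f)=f\circ q_t^{-1}\circ q$. So it suffices to lift $\varphi|_A$ to some $B/J_n$, where $\varphi\colon C(\Gamma)\to B/J$ is a given morphism.

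We first lift $\varphi$ on $I=C_0(\Gamma\setminus V)=\bigoplus_eC_0(e)$, the sum being over the open edges. Proposition~\ref{orth} gives orthogonal hereditary subalgebras $B_e\subset B$ with $gB_e=B_{ge}$ and $\pi(B_e)\supset\varphi(C_0(e))$. The algebra $C_0(0,1)$ is semiprojective. For one edge $e$ in each orbit, lift $\varphi|_{C_0(e)}$ into $B_e^{G_e}$ modulo some $J_n$, and translate by $G$. After replacing $B$ by $B/J_n$, we have an equivariant lift $\psi\colon I\to B$.

Let $I_0=q^*I$, the ideal of functions vanishing outside the middle thirds. Consider the unital $G$-algebra
\[
C=\{(b,f)\in B\oplus A:\ \pi(b)=\varphi(f),\ \ b\psi(h)=\psi(h)b=\psi(fh)\ \ \forall h\in I_0\}.
\]
The projection $C\to A$ is onto. Indeed, write $f=f_1+f_2$, with $f_1\in I$ and $f_2$ supported within $1/4$ of $V$. Choose a real $w\in I$ equal to $0$ within $1/4$ of $V$ and to $1$ on the middle thirds. If $y$ lifts $\varphi(f_2)$, then
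\[
\bigl(\psi(f_1)+(1-\psi(w))y(1-\psi(w)),\,f\bigr)\in C.
\]

The kernel $K$ of $C\to A$ lies in $J\oplus0$, so the ideals $K_n=K\cap(J_n\oplus0)$ have dense union in $K$. The set $I'=\{(\psi(h),h):h\in I_0\}$ is an ideal of $C$ that maps isomorphically onto $I_0$. Hence $C/(I'+K)=A/I_0=C(V)$. By semiprojectivity of $C(V)$, the map $C/(I'+K_n)\to C(V)$ has an equivariant unital section for some $n$. The preimage in $C/K_n$ of the range of this section maps isomorphically onto $A$. The inverse isomorphism, followed by the first coordinate $C/K_n\to B/J_n$, lifts $\varphi|_A$.
\end{proof}

\section{Topological preliminaries}

We say that a graph $\Gamma'$ is obtained from $\Gamma$ by \emph{adding free edges} if it is the union of $\Gamma$ and finitely many arcs, each attached to $\Gamma$ by one end and otherwise disjoint from $\Gamma$ and from one another. Collapsing these arcs embeds $C(\Gamma)$ in $C(\Gamma')$.

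\begin{pro}\label{exhaust}
Let a compact group $G$ act on a connected ANR compactum $X$ with $\dim X\le1$, other than a circle. There are invariant finite graphs $\Gamma_0\subset\Gamma_1\subset\cdots$ in $X$ and equivariant retractions $r_k\colon X\to\Gamma_k$ such that:
\begin{enumerate}
\item $G$ acts on $\Gamma_k$ with open kernel, and simplicially for a suitable triangulation;
\item $\Gamma_{k+1}$ is obtained from $\Gamma_k$ by adding free edges, and $r_k$ is $r_{k+1}$ followed by their collapse;
\item $r_k\to\mathrm{id}_X$ uniformly;
\item $\Gamma_0$ is a point if $X$ is a dendrite.
\end{enumerate}
\end{pro}

\begin{proof}
We use the following structure theorem \cite[Section 4]{ST}. There are connected finite graphs $Y_1\subset Y_2\subset\cdots$ in $X$, each obtained from the previous one by adding free edges, whose first point retractions $\rho_i\colon X\to Y_i$ converge uniformly to the identity. Here $\rho_i(x)$ is the point at which every arc from $x$ to $Y_i$ first meets $Y_i$. Each $x$ is joined to $Y_1$ by a unique minimal arc $\alpha(x)$, possibly degenerate. If $X$ is a dendrite, $Y_1$ is an arbitrarily chosen point. Otherwise $Y_1$ is the core of $X$, which every homeomorphism preserves.

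A compact group acts with open kernel on any connected finite graph other than a circle. Indeed, an open subgroup preserves every maximal free arc together with its orientation. A compact group of increasing homeomorphisms of an interval is trivial, by equicontinuity. The resulting finite action is simplicial for a triangulation with any prescribed finite set among its vertices.

Fix an invariant metric on $X$. We claim that $G$ fixes a point when $X$ is a nondegenerate dendrite. Choose $x$ and $c>0$ such that two components of $X\setminus\{x\}$ have diameter at least $c$. Choose $i$ with $d(\rho_i,\mathrm{id})<c/2$. For $w\notin Y_i$, the components of $X\setminus\{w\}$ that miss $Y_i$ lie in a fibre of $\rho_i$, so they have diameter less than $c$. Hence $Gx\subset Y_i$. The smallest subcontinuum containing $Gx$ is then an invariant finite tree, and $G$ fixes its centre. Thus in all cases we can take $Y_1$ invariant.

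For $c>0$, let $Z_c$ be the closure of
\[
Y_1\cup\{x:\operatorname{diam}\{y:x\in\alpha(y)\}\ge c\}.
\]
The displayed set is invariant and contains $\alpha(x)$ along with $x$. It lies in $Y_i$ whenever $d(\rho_i,\mathrm{id})<c/2$, by the same estimate on fibres. So $Z_c$ consists of $Y_1$ with finitely many finite trees attached, and its first point retraction $R_c$ is continuous and equivariant.

As $c\to0$ the graphs $Z_c$ increase, and their union contains $\alpha(y)\setminus\{y\}$ for every $y$. Hence $\rho_iR_c$, which is the first point retraction onto $Y_i\cap Z_c$, converges uniformly to $\rho_i$. This gives $\limsup d(R_c,\mathrm{id})\le2d(\rho_i,\mathrm{id})$ for all $i$, so $R_c\to\mathrm{id}$. In particular $Z_c$ is not a circle for small $c$. Finally, refine the sequence $Y_1\subset Z_1\subset Z_{1/2}\subset\cdots$ by adding the edges of invariant triangulations one layer at a time.
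\end{proof}

The rest of this section concerns condition (K). Cohomology is \v Cech cohomology, with integer coefficients unless others are shown. We write $\dim_RX\le n$ if $H^m(X,A;R)=0$ for all $m>n$ and all closed $A\subset X$. We need two classical facts, found in \cite{Dr}: $\dim X=\dim_\Z X$ when $\dim X<\infty$, and $\dim_R(X\times[0,1])=\dim_RX+1$.

\begin{pro}\label{cohom}
A finite-dimensional compactum $X$ satisfies {\rm(K)} if and only if
\begin{itemize}
\item[(H)] $H^2(A;\Q)=0$ and $H^3(A)=0$ for every closed $A\subset X$.
\end{itemize}
In that case $\dim X\le3$.
\end{pro}

\begin{proof}
Let $n\ge1$. If $H^n(\,\cdot\,;R)$ vanishes on all closed subsets of a compactum, then so does $H^{n+1}(\,\cdot\,;R)$. Otherwise, continuity provides a minimal closed set on which a given class is nonzero. This set is a union of two proper closed subsets, and the Mayer--Vietoris sequence gives a contradiction.

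For $\dim A\le4$, the Atiyah--Hirzebruch spectral sequence gives exact sequences
\[
0\to H^4(A)\to\widetilde K^0(A)\to H^2(A)\to0,\qquad
0\to H^3(A)\to K^1(A)\to H^1(A)\to0.
\]
They pass from polyhedra to compacta by continuity.

Assume (H). Then $H^m(A)=0$ for all $m\ge3$ and all closed $A$. Hence $\dim X=\dim_\Z X\le3$. Moreover $\widetilde K^0(A)=H^2(A)$ is torsion and $K^1(A)=H^1(A)$ is torsion-free.

Assume (K). The Chern character gives $H^2(A;\Q)=0$ for all closed $A$, and so every $H^3(A)$ is torsion. If $\dim A\le4$, this group embeds in $K^1(A)$ and must vanish. Thus every closed subset of dimension at most $4$ satisfies (H), and so has dimension at most $3$. A compactum of finite dimension at least $4$ has a closed subset of dimension exactly $4$, by the inductive definition of dimension. Therefore $\dim X\le3$, and (H) holds.
\end{proof}

If $\dim X\le2$, the restrictions $H^2(X;\Q)\to H^2(A;\Q)$ are onto. In that case (H) says just that $H^2(X;\Q)=0$.

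\begin{ex}\label{pont}
Let $\Pi$ be Pontryagin's mod $2$ surface \cite{Dr}. It is the two-dimensional inverse limit obtained by repeatedly subdividing a surface and replacing every triangle by a M\"obius band $M$. Let $R$ be $\Q$ or $\Q/\Z$. Since $H^2(M,\partial M;R)=R/2R=0$, each bonding map kills the second cohomology relative to any subcomplex. So $\dim_R\Pi\le1$.

Put $X=\Pi\times[0,1]$. Then $\dim X=3$, $\dim_RX\le2$ and $H^2(X;R)=0$. For closed $A\subset X$, the exact sequence $H^2(X;R)\to H^2(A;R)\to H^3(X,A;R)$ gives $H^2(A;R)=0$. The exact sequence $H^2(A;\Q/\Z)\to H^3(A)\to H^3(A;\Q)$ now gives $H^3(A)=0$. Thus $X$ satisfies (H) and (K).
\end{ex}

\noindent\textsc{Remark.} Theorem 3.7 of \cite{ES} asserts that a compactum with $2<\dim X<\infty$ has a closed subset $A$ with $H^2(A;\Q)\ne0$. The example contradicts this. The argument there uses a rational form of Hopf's extension theorem (Section 3.2 of the arXiv version). That form fails for the identity map of the circle $\partial M$: its class in $H^1(\partial M;\Q)$ extends over $M$, but the map does not.

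\section{The main theorem}

As in \cite{CD}, we enlarge a graph step by step while changing a given lift very little. The correction at the end of the next proof is Blackadar's argument \cite{Bl} that homomorphisms close to liftable ones are liftable.

\begin{pro}\label{rel}
Let a finite group $G$ act simplicially on a finite graph $\Gamma'$ obtained from an invariant subgraph $\Gamma$ by adding free edges. Let $\varphi\colon C(\Gamma')\to B/J$ be a morphism in $\mathcal C^1_G$, and let $\xi\colon C(\Gamma)\to B$ be a lift of its restriction. For every finite $F\subset C(\Gamma)$ and $\e>0$, there is a lift $\xi'\colon C(\Gamma')\to B$ of $\varphi$ in $\mathcal C^1_G$ with $\|\xi'(f)-\xi(f)\|<\e$ for $f\in F$.
\end{pro}

\begin{proof}
We may treat each new arc as one edge, and give all edges length one. For $n\ge3$ let $q_n\colon\Gamma'\to\Gamma'$ be the identity on the new edges. On each old edge let it collapse the two end segments of length $1/n$ and stretch the rest linearly.

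For a vertex $v$ of $\Gamma$ put $k_v=(1-n\,d(\cdot,v))_+\in C(\Gamma)$, and let $B_v$ be the hereditary subalgebra generated by $\xi(k_v)$. These subalgebras are orthogonal and are permuted by $G$. For $f\in C(\Gamma)$, the element $\xi(f\circ q_n)$ acts on $B_v$ as the scalar $f(v)$.

Let $S_v$ be the set of new edges at $v$. In $C(\Gamma')$ the function $k_v$ is a unit for the ideal $C_0((0,1]\times S_v)$, so $\varphi$ maps this ideal into $\pi(B_v)$. For one $v$ in each orbit, lift this restriction $G_v$-equivariantly into $B_v$ by Proposition~\ref{orth}, and translate by $G$. Together with $f\mapsto\xi(f\circ q_n)$, these lifts define a morphism $\xi_n\colon C(\Gamma')\to B$ with $\pi\xi_n=\varphi q_n^*$. Pointwise, $\pi\xi_n\to\varphi$ and $\xi_n|_{C(\Gamma)}\to\xi$.

For $f\in C(\Gamma')$, the sequences $(b_n)$ with $\pi(b_n)=\varphi(f)$ and $\|b_n-\xi_n(f)\|\to0$ form a coset of $c_0(J)$. This defines a morphism $C(\Gamma')\to\ell^\infty(B)/c_0(J)$. By Proposition~\ref{graph} it lifts modulo $\bigoplus_{n\le N}J$ for some $N$. The coordinates $\xi_n'$, $n>N$, are lifts of $\varphi$, and $\xi_n'-\xi_n\to0$ pointwise. Take $\xi'=\xi_n'$ with $n$ large.
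\end{proof}

\begin{thm}\label{main}
For a continuous action of a compact group $G$ on a compactum $X$, these conditions are equivalent:
\begin{enumerate}
\item $C(X)$ is projective (respectively, semiprojective) in $\mathcal C^1_G$;
\item $X$ is an AR (respectively, an ANR) and $\dim X\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. This direction follows from known results by the induction argument of \cite{PST}. A unital homomorphism $\varphi\colon C(X)\to B/J$ gives an equivariant one into $C(G,B)/C(G,J)$, namely $\tilde\varphi(f)(g)=\varphi(g^{-1}\cdot f)$. Lift it to $C(G,B)$, respectively to some $C(G,B/J_n)$, and evaluate at the identity of $G$. Thus $C(X)$ is projective, respectively semiprojective, in $\mathcal C^1$. Now apply \cite{CD}, respectively Example~\ref{known}(a).

$(2)\Rightarrow(1)$. Let $\varphi\colon C(X)\to B/J$ be a morphism. In the ANR case $X$ has finitely many components, and their characteristic functions lift equivariantly to a partition of unity by projections in some $B/J_n$. It suffices to treat one component in each orbit, with its stabilizer and the corresponding corner, and then to translate. So assume that $X$ is connected.

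Suppose that $X$ is a circle. Parametrize it by the $G$-average of arc length. Then each $g$ sends the coordinate $z$ to $\lambda_gz$ or to $\lambda_gz^*$, with $|\lambda_g|=1$. Averaging a $*$-preserving linear lift of $\varphi$ on the span of $z$ and $z^*$, we get a lift $a$ of $\varphi(z)$ that transforms in the same way. It is invertible in some $B/J_n$. There the unitary $a(a^*a)^{-1/2}$ also transforms in the same way, and it defines the lift.

Otherwise take $\Gamma_k$ and $r_k$ from Proposition~\ref{exhaust}. The subalgebras $C(\Gamma_k)$ increase and have dense union in $C(X)$. In the AR case $C(\Gamma_0)=\mathbb C$ has a lift $\xi_0$ into $B$. In the ANR case Proposition~\ref{graph} provides $\xi_0$ after we replace $B$ by some $B/J_n$.

Choose increasing finite sets $F_k\subset C(\Gamma_k)$ whose union contains a dense subset of each $C(\Gamma_j)$. Suppose that an equivariant lift $\xi_k$ on $C(\Gamma_k)$ has been constructed. Let $N$ be the kernel of the action on $\Gamma_{k+1}$. Then $\xi_k$ takes values in $B^N$. Proposition~\ref{rel}, applied to $G/N$ and $B^N$, gives an equivariant lift $\xi_{k+1}$ on $C(\Gamma_{k+1})$ that is within $2^{-k}$ of $\xi_k$ on $F_k$. The sequence $(\xi_k)$ converges pointwise on every $C(\Gamma_j)$. Its limit extends to an equivariant unital lift of $\varphi$.
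\end{proof}

\section{Projectivity among AF algebras}

Let $A$ be a compactum and $D$ a unital $C^*$-algebra. The group $KL(C(A),D)$ is the quotient of $KK(C(A),D)$ by the pure extensions in the Ext term of the universal coefficient theorem. Its elements are determined by their action on $K$-theory with coefficients in $\Z$ and in all $\Z/k$ \cite{DL}. We use two published theorems.

\smallskip
\noindent\emph{Stable uniqueness} (Dadarlat \cite{Da}). Let $\varphi,\psi\colon C(A)\to D$ be unital homomorphisms with the same $KL$-class. For every finite $F\subset C(A)$ and $\e>0$ there are $x_1,\dots,x_m\in A$ such that, with $\eta(f)=\operatorname{diag}(f(x_1)1_D,\dots,f(x_m)1_D)$, the map $\varphi\oplus\eta$ is within $\e$ on $F$ of a unitary conjugate of $\psi\oplus\eta$.

\smallskip
\noindent\emph{Existence} (a special case of Lin \cite{Lin2}). Let $D$ be a simple, unital, infinite-dimensional AF algebra with unique trace $\tau$, and let $\mu$ be a probability measure on $A$ with full support. Suppose that $\kappa\in KL(C(A),D)$ preserves the class of the unit, sends nonzero positive classes to nonzero positive classes, and satisfies $\tau(\kappa(y))=\int\operatorname{rank}(y)\,d\mu$ for $y\in K^0(A)$. Then $\kappa$ is induced by a unital homomorphism.

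\smallskip
Splitting off a large liftable summand and absorbing the rest by stable uniqueness is a familiar method; see \cite{GL}. The difficulty here is that different parts of $X$ may carry multiplicities of different orders of magnitude. We treat these orders one at a time.

Fix a free ultrafilter $\omega$. Let $\mathbb K_\omega$ be the norm ultrapower of the compact operators, and let $\mathbb N^*$ be the totally ordered ultrapower of the nonnegative integers. Write $r\ll s$ if $mr\le s$ for every finite $m$. For $a=[(a_n)]\in\mathbb K_\omega$ and $r=[(r_n)]\in\mathbb N^*$, write $\rk a\le r$ if the distance from $a_n$ to the operators of rank at most $r_n$ tends to $0$ along $\omega$. This condition is closed and is preserved under multiplication on either side. Rank bounds add under sums. A projection $p$ has a well-defined rank $\rk p\in\mathbb N^*$, which determines it up to equivalence.

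A \emph{representation} is a homomorphism $\varphi\colon C(X)\to\mathbb K_\omega$. Put $|\varphi|=\rk\varphi(1)$. For open $U\subset X$ write $\varphi[U]\le r$ if $\rk\varphi(f)\le r$ for all $f\in C_0(U)$. It suffices to check this on one strictly positive element of $C_0(U)$. Such bounds pass to direct summands, and they add under finite unions of open sets.

Call $\varphi$ \emph{liftable over} $W\subset X$ if it is given by a sequence of finite direct sums of evaluations at points of $W$. For $W=X$ we say \emph{liftable}. We also use Kirchberg's $\e$-test \cite[Lemma 3.1]{KR}: countably many conditions $\lim_\omega F^{(k)}_n(x_n)=0$ on a sequence $(x_n)$ of arbitrary data can be met simultaneously, provided any finitely many can be met within any $\e>0$. For example, a pointwise limit of liftable representations is liftable.

\begin{pro}\label{split}
Let $V,W\subset X$ be open with $\overline V\subset W$. Every representation decomposes as $\varphi=\varphi'\oplus\rho$, where $\rho$ is liftable over $W$ and $\varphi'[V]\le r$ for some $r\ll|\rho|$.
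\end{pro}

\begin{proof}
Given a closed set $C$ inside an open set $O$, there is a projection $e\le\varphi(1)$ \emph{between $C$ and $O$}. This means that $e\varphi(f)=\varphi(f)$ whenever $f$ vanishes off $C$, and that $e=\varphi(h)e$ for a positive contraction $h\in C_0(O)$. To find it, take a positive contraction $h_0\in C_0(O)$ equal to $1$ on $C$. Represent $\varphi(h_0)$ by positive contractions, take their spectral projections for $[1/2,1]$, and put $h=\min(2h_0,1)$. Projections belonging to disjoint open sets are orthogonal.

Fix an open $V'$ with $\overline V\subset V'\subset\overline{V'}\subset W$ and a strictly positive $g\in C_0(V)$. Let real functions $f_1,\dots,f_d\in C(X)$, a number $\e>0$ and an integer $L>d$ be given. For $1\le a\le d$, $1\le l\le L$ and $z\in\Z^d$ put
\begin{align*}
N_{a,l}(c)&=\{x:\operatorname{dist}(f_a(x)/\e-l/L,\Z)<c/L\},\\
C_l&=\overline{V'}\setminus\textstyle\bigcup_aN_{a,l}(1/8),\\
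O_{l,z}&=\{x\in W:z_a<f_a(x)/\e-l/L<z_a+1\text{ for all }a\}.
\end{align*}
For fixed $l$, the nonempty sets $O_{l,z}$ are finite in number, are disjoint, and cover $C_l$. For each of them choose $y_{l,z}\in O_{l,z}$ and a projection $q_{l,z}$ between $C_l\cap O_{l,z}$ and $O_{l,z}$. Put $\rho_l(f)=\sum_zf(y_{l,z})q_{l,z}$ and $q_l=\rho_l(1)$. Then $\rho_l$ is liftable over $W$, and $q_l$ is a unit for $\varphi(C_0(\operatorname{int}C_l))$. By orthogonality,
\begin{equation}\label{eig}
\|\varphi(f_a)q_l-\rho_l(f_a)\|\le\e\qquad(1\le a\le d).
\end{equation}

Choose $e_{a,l}$ between $\overline V\cap\overline{N_{a,l}(1/4)}$ and $V'\cap N_{a,l}(1/2)$, and put $w_l=\sum_a\rk e_{a,l}$. The set $V$ is covered by $\operatorname{int}C_l$ and the sets $V\cap N_{a,l}(1/4)$. Hence
\begin{equation}\label{wall}
\rk\bigl((1-q_l)\varphi(g)\bigr)\le w_l.
\end{equation}

For fixed $a$ the sets $N_{a,l}(1/2)$ are disjoint. So each point of $V'$ lies in $\operatorname{int}C_l$ for all but at most $d$ values of $l$, and any $d+1$ of these interiors cover $V'$. Let $t$ be the $(d+1)$-st smallest of the numbers $\rk q_l$. Then $\varphi[V']\le(d+1)t$. The orthogonal sum $\sum_le_{a,l}$ is fixed by $\varphi(h)$ for some $h\in C_0(V')$, so its rank is at most $(d+1)t$. Thus $\sum_lw_l\le d(d+1)t$. At least $L-d$ indices satisfy $\rk q_l\ge t$, and for one of them
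\begin{equation}\label{ratio}
(L-d)\,w_l\le d(d+1)\,|\rho_l|.
\end{equation}

Here $L$ can be arbitrarily large compared with $d$. By \eqref{eig}--\eqref{ratio} and the $\e$-test, there are a representation $\rho$, liftable over $W$, and $r\ll|\rho|$ with $\varphi(f)\rho(1)=\rho(f)$ for all $f$ and $\rk((1-\rho(1))\varphi(g))\le r$. Put $\varphi'=\varphi-\rho$.
\end{proof}

\begin{pro}\label{reduce}
Assume {\rm(K)}. Let $U\subset X$ be open, let $\varphi[U]\le r$, and let $N\in\mathbb N^*$ be infinite. Then $\varphi\oplus\eta\cong\varphi'\oplus\theta$, where $\eta$ is liftable over $X\setminus U$, $\theta$ is liftable, $|\eta|\le N|\varphi|$ and $|\varphi'|\le Nr$.
\end{pro}

\begin{proof}
The corner $B=\varphi(1)\mathbb K_\omega\varphi(1)$ is an ultraproduct of matrix algebras $M_{k_n}$. Let $I$ be the closure of the set of $b\in B$ with $\rk b\le mr$ for some finite $m$. This is an ideal, and every projection in a matrix algebra over $I$ has rank at most $Nr$. If $I=B$, take $\varphi'=\varphi$ and $\eta=\theta=0$. Otherwise put $D=B/I$ and $A=X\setminus U$. Then $\varphi$ induces a unital homomorphism $\bar\varphi\colon C(A)\to D$.

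The algebra $D$ is a $C^*$-quotient of the finite von Neumann algebra $\prod M_{k_n}$. So it has stable rank one, and projections and unitaries in matrix algebras over $D$ lift. Hence $K_1(D)=0$. Any two projections over $B$ are comparable, so every element of $K_0(D)$ has the form $\pm[p]$. By stable finiteness, $K_0(D)$ is torsion-free.

The projections of $C(A)$ generate a commutative AF algebra. The restriction of $\bar\varphi$ to it lifts to $\prod M_{k_n}$, by lifting finer and finer partitions of unity inside corners. Each coordinate of this lift extends to $C(A)$, by choosing points in finitely many components. We get a unital $\psi\colon C(A)\to B$, liftable over $A$, whose image $\bar\psi$ in $D$ agrees with $\bar\varphi$ on projections. Moving the evaluation points to finite nets shows that $\psi$ is a pointwise limit of homomorphisms with finite-dimensional range.

The maps $\bar\varphi_*$ and $\bar\psi_*$ agree on $C(A,\Z)$. Both vanish on the torsion group $\widetilde K^0(A)$ and on $K^1(A)$. So the difference of the $KK$-classes lies in $\operatorname{Ext}(K^1(A),K_0(D))$. Since $K^1(A)$ is torsion-free, all these extensions are pure. Thus the $KL$-classes agree.

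Let a finite set $F\subset C(X)$ and $\e>0$ be given. Apply stable uniqueness, and put $\eta(f)=\operatorname{diag}(f(x_1)1_B,\dots,f(x_m)1_B)$ and $\Phi=\varphi\oplus\eta$. Lifting projections, we find points $y_i\in A$, finitely many projections $p_i\in M_{m+1}(B)$ with sum $1$, and $c_f\in M_{m+1}(I)$ such that
\[
\Bigl\|\Phi(f)-\sum_if(y_i)p_i-c_f\Bigr\|<\e\qquad(f\in F).
\]
The algebras $p_iM_{m+1}(I)p_i$ have real rank zero. So they contain projections $p_i'$ whose sum $p$ satisfies $\|c_f(1-p)\|<\e$ for $f\in F$. The representation $\theta(f)=\sum f(y_i)(p_i-p_i')$ is liftable, $\theta(1)\le\Phi(1)$, and
\[
\|\Phi(f)\theta(1)-\theta(f)\|<2\e\ \ (f\in F),\qquad
\rk(\Phi(1)-\theta(1))\le Nr,\qquad|\eta|\le N|\varphi|.
\]
The two rank bounds do not depend on $F$ or $\e$. By the $\e$-test we can keep them and achieve $\Phi(f)\theta(1)=\theta(f)$ for all $f$. Put $\varphi'=\Phi-\theta$.
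\end{proof}

\begin{thm}\label{af}
For a compactum $X$ of any dimension, these conditions are equivalent:
\begin{enumerate}
\item $C(X)$ is projective in $\mathcal{AF}^1$;
\item $X$ satisfies {\rm(K)};
\item $C(X)$ is matricially semiprojective.
\end{enumerate}
\end{thm}

\begin{proof}
By the Choi--Effros theorem, (3) amounts to the following statement.
\begin{itemize}
\item[$(*)$] For every asymptotically multiplicative sequence of unital completely positive maps $\sigma_n\colon C(X)\to M_{k_n}$, there are unital homomorphisms $\psi_n$ with $\psi_n-\sigma_n\to0$ pointwise.
\end{itemize}

$(1)\Rightarrow(2)$. Let $A\subset X$ be closed and nonempty. Let $D$ be a unital AF algebra, the closure of an increasing union of finite-dimensional unital subalgebras $D_n$. Let $\varphi\colon C(A)\to D$ be unital. The convergent sequences in $\prod D_n$ form an AF algebra that maps onto $D$. By (1), the composite $C(X)\to C(A)\to D$ is a pointwise limit of homomorphisms with finite-dimensional range. Applying them to $\operatorname{dist}(\cdot,A)$ shows that their evaluation points approach $A$. So $\varphi$ itself is such a limit.

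It follows that the $KL$-class of $\varphi$ is determined by $\varphi_*|_{C(A,\Z)}$. Indeed, the odd $K$-groups of $D$ vanish for all coefficients. Given $y\in K^0(A;\Z/k)$, where $k=0$ is allowed, choose $y'\in C(A,\Z)$ that reduces to the locally constant function $a\mapsto y|_a$. Every homomorphism with finite-dimensional range sends $y$ to the reduction of the image of $y'$. This property passes to pointwise limits.

Now fix a probability measure $\mu$ on $A$ with full support. Let $\Lambda\subset\mathbb R$ be a countable dense subgroup containing the measures of all clopen sets. Order $\Lambda\oplus\Q\oplus\Z$ strictly by the first coordinate, with order unit $(1,0,0)$. By the Effros--Handelman--Shen theorem, this is $K_0(D)$ for a simple, unital, infinite-dimensional AF algebra $D$ with unique trace. Consider the $KL$-classes that act on $K^0(A)$ by
\[
y\mapsto\Bigl(\int\operatorname{rank}(y)\,d\mu,\ \gamma(y),\ 0\Bigr),
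\]
where $\gamma\colon K^0(A)\to\Q$ vanishes on $C(A,\Z)$. By the existence theorem they all come from unital homomorphisms. By the previous paragraph there is only one such class.

By the universal coefficient theorem every $\gamma$ occurs. Hence $\widetilde K^0(A)$ has no nonzero homomorphism to $\Q$, so it is torsion. Uniqueness also forces every element of $\operatorname{Ext}(K^1(A),K_0(D))$ to be pure. If $K^1(A)$ contained $\Z/p$, this Ext group would map onto $\operatorname{Ext}(\Z/p,K_0(D))\ne0$, whereas pure extensions split over finite subgroups. So $K^1(A)$ is torsion-free.

$(2)\Rightarrow(3)$. If $(*)$ fails, a subsequence stays a fixed distance from all homomorphisms on some finite set, and so defines a representation that is not liftable. It therefore suffices to approximate any representation $\varphi$ by liftable ones.

Let a finite set $F\subset C(X)$ and $\e>0$ be given. Cover $X$ by nonempty open sets $V_1,\dots,V_m$, with $\overline{V_j}\subset W_j$ for open sets $W_j$ on which every $f\in F$ varies by less than $\e$. Applying Proposition~\ref{split} $m$ times, we get
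\[
\varphi=\varphi_m\oplus\rho_1\oplus\dots\oplus\rho_m,\qquad\varphi_m[V_j]\le r_j\ll|\rho_j|,
\]
with $\rho_j$ liftable over $W_j$. Renumber so that $r_1\le\dots\le r_m$, and put $r_0=0$. Choose an infinite $N$ with $m^2N^2r_j\le|\rho_j|$ for all $j$.

By descending induction we construct representations $\varphi_j$ with
\[
|\varphi_j|\le mNr_j,\qquad\varphi_j[V_i]\le r_i\quad(i\le j).
\]
These bounds hold for $j=m$. Given $\varphi_j$, apply Proposition~\ref{reduce} with $U=V_1\cup\dots\cup V_{j-1}$ and $r=mr_{j-1}$. It gives
\[
\varphi_j\oplus\eta_j\cong\varphi_{j-1}\oplus\theta_j,\qquad|\eta_j|\le mN^2r_j,\qquad|\varphi_{j-1}|\le mNr_{j-1}.
\]
Since $\eta_j$ vanishes on $C_0(U)$, we still have $\varphi_{j-1}[V_i]\le r_i$ for $i<j$. At the end $\varphi_0=0$. So $\varphi_m\oplus\bigoplus\eta_j\cong\bigoplus\theta_j$ is liftable.

The evaluation points of $\eta_j$ lie in $V_j\cup\dots\cup V_m$. Sorting them, we write $\bigoplus\eta_j=\bigoplus\zeta_i$, where $\zeta_i$ is liftable over $V_i$ and
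\[
|\zeta_i|\le\sum_{j\le i}|\eta_j|\le m^2N^2r_i\le|\rho_i|.
\]
Add evaluations at a point of $V_i$ until $|\zeta_i|=|\rho_i|$, and conjugate so that $\zeta_i(1)=\rho_i(1)$. The representation $\varphi_m\oplus\bigoplus\zeta_i$ is still liftable. Both $\zeta_i$ and $\rho_i$ are liftable over $W_i$, so they differ by at most $2\e$ on $F$. Hence $\varphi_m\oplus\bigoplus\zeta_i$ is within $2\e$ of $\varphi$ on $F$.

$(3)\Rightarrow(1)$. Statement $(*)$ extends to finite-dimensional targets, by considering the worst summand. It then extends to unital AF targets, by composing with conditional expectations onto large finite-dimensional subalgebras.

Let $B=\overline{\bigcup B_n}$ be a unital AF algebra, with $B_n$ increasing and finite-dimensional. Let $\varphi\colon C(X)\to B/J$ be unital, with a unital completely positive lift $\sigma$. The units $p_n$ of $J\cap B_n$ form a quasicentral approximate unit of $J$. Put $p_0=0$ and $d_n=p_n-p_{n-1}$. After passing to a subsequence of $(p_n)$, we have $\sum\|[d_n,\sigma(f)]\|<\infty$ for a dense set of $f$. Then $\sigma(f)-\sum d_n\sigma(f)d_n$, computed in $M(J)$, lies in $J$ for all $f$.

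The maps $d_n\sigma(\cdot)d_n$ into the AF algebras $d_nBd_n$ are asymptotically multiplicative. Choose unital homomorphisms $\psi_n$ for them as in $(*)$. The strict sum $\psi=\sum\psi_n$ is a unital homomorphism into $M(J)$ that agrees with $\sigma$ modulo $J$. So $(\psi,\varphi)$ maps $C(X)$ into the pullback $M(J)\oplus_{M(J)/J}B/J\cong B$, and it lifts $\varphi$.
\end{proof}

Combining the theorem with Proposition~\ref{cohom} and Example~\ref{pont} gives the finite-dimensional case.

\begin{cor}\label{three}
Let $\dim X<\infty$. Then $C(X)$ is matricially semiprojective if and only if $H^2(A;\Q)=0$ and $H^3(A;\Z)=0$ for every closed $A\subset X$. This forces $\dim X\le3$, and the bound is attained by $X=\Pi\times[0,1]$.
\end{cor}

We do not determine whether an infinite-dimensional compactum can satisfy (K).

\end{document}
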